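\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Determining a potential from a thin strip]{Stable determination of a time-dependent potential in a quantum waveguide from an arbitrarily thin strip of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the time-dependent scalar potential in a cylindrical quantum waveguide from the Dirichlet-to-Neumann map on an arbitrarily thin strip of the wall. The potential is neither analytic in time nor known near the wall. If the cross-section is convex, the longitudinal variation of every Lipschitz potential is recovered with H\"older stability. If it is also smooth, and one of the potentials obeys a generic non-separability condition, the whole potential is recovered. The stability is then of H\"older type, locally on a dense open set in general and globally in a circular guide. For periodic potentials one bounded slit suffices for uniqueness.
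\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and existing papers}
Let $\omega\subset\R^2$ be a bounded domain with $C^2$ boundary and let $\Omega=\R\times\omega$, with points $x=(x_1,x')$. For $T>0$ and a real potential $V$, consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(-i\partial_t-\Delta+V(t,x))u=0&\text{in }Q=(0,T)\times\Omega,\\
u(0,\cdot)=0&\text{in }\Omega,\\
u=f&\text{on }\Sigma=(0,T)\times\partial\Omega.
\end{array}\right.
\end{equation}
Fix a nonempty open set $\gamma\subset\partial\omega$, as small as we please, and an open interval $I$. Only $\Gamma=I\times\gamma$ is accessible. The datum is supported in $(0,T)\times\Gamma$, and we observe the Dirichlet-to-Neumann (DN) map
\[
\Lambda_Vf=\partial_\nu u_{|(0,T)\times\Gamma}.
\]
We ask whether $\Lambda_V$ determines $V$, and how stably.

Choulli, Kian and Soccorsi \cite{CKS} proved logarithmic stability for potentials that are periodic in $x_1$. They used the whole wall, all initial states and the corresponding final states. For the full lateral DN map, uniqueness for time-dependent potentials is due to Eskin \cite{Es}. H\"older stability was obtained by Kian and Soccorsi \cite{KSo} in bounded domains and by Kian and Tetlow \cite{KT} on simple manifolds. Time-independent coefficients in a waveguide are treated in \cite{BKS2}. These H\"older estimates rest on the X-ray transform. Straight lines with both ends on $\Gamma$, however, see only the convex hull of $\Gamma$.

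For arbitrarily small parts of the boundary, the global estimates we know of are of logarithmic type and require the coefficients to be known near the boundary. See Bellassoued, Kian and Soccorsi \cite{BKS1} for a static potential observed on a strip of a waveguide, and Bellassoued and Ben Fraj \cite{BB} for time-dependent coefficients in a bounded domain. Uniqueness for static coefficients is the subject of the boundary control method \cite{Be}. Uniqueness from one patch in the elliptic Calder\'on problem was recently announced in \cite{OA}; see also \cite{CJLT,UW}. The methods of \cite{Be,CJLT} need unique continuation across surfaces with no convexity, which can fail for Schr\"odinger operators with smooth time-dependent coefficients \cite{LZ}. Finally, reflected beams reduce partial data problems to a broken ray transform, as in Kenig and Salo \cite{KSa}. To our knowledge its injectivity for a small arc is open even in the disc, where it is known under a quasianalyticity assumption \cite{Il}.

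We obtain H\"older estimates from an arbitrarily thin strip without unique continuation and without inverting the broken ray transform of $\omega$. Rays that never meet $\Gamma$ are allowed. The estimates appear to be new even for time-independent potentials.

\subsection{Main results and outline}
We compare two real potentials $V_1,V_2$ in one of the following settings.
\begin{itemize}
\item[(A)] \emph{Strip}: $I=\R$. Neither periodicity nor decay is assumed.
\item[(B)] \emph{Slit}: $I$ is bounded, $|I|>1$, and $V_1,V_2$ are $1$-periodic in $x_1$.
\end{itemize}
Put $W=V_2-V_1$. Let $\delta$ be the least constant such that
\[
\|(\Lambda_{V_2}-\Lambda_{V_1})f\|_{L^2((0,T)\times\Gamma)}\le\delta\|f\|_{H^3(\R^4)}
\]
for all $f\in C_0^\infty((0,T)\times\R^3)$ whose restriction to $\Sigma$ is supported in $(0,T)\times\Gamma$.

A \emph{billiard path} is a finite broken line in $\overline\omega$ which meets $\partial\omega$ only transversally and changes direction only there, by the law of reflection. A point is \emph{lit} if it lies on a billiard path issued from $\gamma$. A \emph{loop} is a billiard path of positive length with both ends in $\gamma$, and $\omega_\gamma$ is the union of all loops. For smooth $\partial\omega$, Lemma \ref{billiard} shows that $\omega_\gamma$ is open in $\overline\omega$ and dense among the lit points. Whatever $\gamma$ is, every point of a convex $\omega$ is lit, and $\omega_\gamma=\overline\omega$ if $\omega$ is a disc or a concentric annulus.

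We call $V$ \emph{non-separable at} $(t,x')$ if the plane curve
\[
x_1\longmapsto\nabla_{x'}V(t,x_1,x')
\]
is not contained in a straight line. Among periodic $C^2$ potentials, those which are non-separable everywhere on $[0,T]\times\overline\omega$ form an open dense set. For density, approximate $V$ by a trigonometric polynomial in $x_1$ of degree less than $n$, and add $\epsilon(x_2\cos2\pi nx_1+x_3\sin2\pi nx_1)$.

\begin{theorem}\label{thm1}
Let $\partial\omega$ be $C^\infty$ and $\|V_j\|_{W^{2,\infty}(Q)}\le M$, $j=1,2$.
\begin{enumerate}
\item[(i)] Assume (A) or (B). Suppose that the lit points are dense in $\omega$, as happens when $\omega$ is convex, and that $V_1$ is non-separable on a dense subset of $(0,T)\times\omega$. Then $\Lambda_{V_1}=\Lambda_{V_2}$ implies $V_1=V_2$.
\item[(ii)] Assume (A), and let $V_1$ be non-separable at every point of $[0,T]\times\omega_\gamma$. Then for every compact $K\subset\omega_\gamma$,
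\begin{equation}\label{main}
|W(t,x_1,x')|\le C(1+|x_1|)\,\delta^\sigma,\qquad (t,x_1,x')\in[0,T]\times\R\times K .
\end{equation}
Here $\sigma>0$ is an absolute constant, and $C$ depends only on $\omega,\gamma,T,M,K$ and $V_1$.
\end{enumerate}
\end{theorem}

In a circular or coaxial guide with periodic potentials, \eqref{main} gives
\[
\|V_2-V_1\|_{L^\infty(Q)}\le C\delta^\sigma
\]
for every arc $\gamma$. The variation of the potential along the guide is determined with no condition on $V_1$, and up to the boundary of any convex cross-section.

\begin{theorem}\label{thm2}
Let $\omega$ be convex and $\|V_j\|_{W^{1,\infty}(Q)}\le M$, $j=1,2$. There are an absolute constant $\sigma>0$ and $C=C(\omega,\Gamma,T,M)$ such that, for all $t,x_1,y_1,x'$,
\[
|W(t,x_1,x')-W(t,y_1,x')|\le
\begin{cases}
C(1+|x_1-y_1|)\,\delta^\sigma&\text{in case (A)},\\
C|\ln\delta|^{-1/9}&\text{in case (B), if }\delta<1/2.
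\end{cases}
\]
\end{theorem}

In case (A) this determines every perturbation of an arbitrary background that tends to zero at one end of the guide. If $|W|\le M(1+|x_1|)^{-a}$ for some $a>0$, optimizing in $y_1$ gives $\|W\|_{L^\infty(Q)}\le C\delta^{a\sigma/(1+a)}$.

The proofs use three ideas. First, a fast wave can follow a fixed path in the cross-section with any longitudinal velocity. Varying this velocity localizes the measurement at one point of the path. Related uses of a product structure occur in \cite{KSa,Sa}.

Second, the wave must come back to $\gamma$. For Theorem \ref{thm2} we obtain a polynomial bound on the return time by counting dimensions, without following any reflection. This is a variant of Kac's lemma for monitored unitary dynamics, for which see \cite{BGVW}.

Third, the part of $W$ which is independent of $x_1$ is found from a nonlinear effect. The longitudinal variation of $V_1$ acts as an interior detector of the transverse position of the wave, and Newton's law turns this position into the unknown force. The term carrying this information is the first correction to the eikonal approximation, familiar in scattering theory \cite{Wa}.

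Section \ref{sec-bo} expands the DN map in a Born series. Section \ref{sec-long} treats the longitudinal variable, and section \ref{sec-go} builds the transverse waves. The theorems are proved in section \ref{sec-st}.

\begin{remark}
If $V_j=a(t,x_1)+q_j(t,x')$, the variables separate, and recovering $q_j$ is the partial data problem in $\omega$ itself. We do not solve that problem. We have not tried to optimize the exponents.
\end{remark}

\section{Boundary operator}\label{sec-bo}

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ in the space variables, the scalar product being linear in its first argument. The Dirichlet Laplacian $\Delta_D$ in $\Omega$ has domain $H^2\cap H_0^1$ \cite[Lemma 2.2]{CKS}. Set
\[
\cR F(t)=-i\int_0^te^{i(t-t')\Delta_D}F(t')\,dt',\qquad\text{so that}\quad(-i\partial_t-\Delta)\cR F=-F.
\]
Let $\mathcal H$ be the set of $f\in H^3(\R^4)$ vanishing for $t$ outside a compact subset of $(0,T)$.

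\begin{lemma}\label{direct}
Let $\|V\|_{W^{1,\infty}(Q)}\le M$ and $f\in\mathcal H$. Then \eqref{ibvp} has a unique solution $u_V\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$, and $\|\partial_\nu u_V\|_{L^2(\Sigma)}\le C\|f\|_{H^3}$.
\end{lemma}

\begin{proof}
With $u_V=f+w$, the problem reads $w=\cR(Vw+F)$, where $F=(-i\partial_t-\Delta+V)f\in H^1(0,T;L^2(\Omega))$. The operator $\cR$ commutes with $\partial_t$ on functions vanishing at $t=0$. Hence the Volterra series for $w$ converges in $H^1(0,T;L^2(\Omega))$. The equation then bounds $\Delta_Dw$ in $L^2(Q)$, and the trace theorem concludes the proof.
\end{proof}

\begin{lemma}\label{born}
Let $f,g\in\mathcal H$. Let $u,\tilde u$ solve the equation with $V=0$, with boundary values $f,g$ and $u(0)=\tilde u(T)=0$. Then
\[
\int_\Sigma\partial_\nu(u_V-u)\,\overline g=\sum_{n\ge1}B_n(V),\qquad
B_n(V)=\int_0^T\langle V(\cR V)^{n-1}u,\tilde u\rangle\,dt .
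\]
\end{lemma}

\begin{proof}
We have $(-i\partial_t-\Delta)(u_V-u)=-Vu_V$. By Green's formula the left side equals $\int_QVu_V\overline{\tilde u}$. Insert $u_V=\sum_{n\ge0}(\cR V)^nu$.
\end{proof}

\section{Longitudinal analysis}\label{sec-long}

\subsection{Product solutions}
Fix $t_0\in(0,T)$ and a small $h>0$. We use the fast time $s$ given by
\[
t=t_0+hs,
\]
and regard functions of $t$ as functions of $s$. Constants never depend on $h$, $t_0$ or the parameters $\eta,y,\alpha$ below.

A \emph{wave} is a solution $v\in C(\R;H^2(\omega))\cap C^1(\R;L^2(\omega))$ of
\[
\cL v:=(i\partial_s+h\Delta_{x'})v=0
\]
whose boundary values are supported in $\R\times\gamma$ and are the trace of a function in $C_0^\infty(\R_t\times\R^2)$ of $H^3$ norm $O(h^{-10})$. We call this function its \emph{datum}. A wave with zero datum is a \emph{Dirichlet wave}. It evolves by the unitary group $U(s)$ generated by $ih$ times the Dirichlet Laplacian of $\omega$. A \emph{pair of length $L$} consists of two waves $v,\tilde v$ with data supported in $|s|\le L$, such that
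\[
v=0\ \text{ for }s\le-L,\qquad\tilde v=0\ \text{ for }s\ge L,\qquad\|v(s)\|+\|\tilde v(s)\|\le C .
\]

For $y,\alpha\in\R$, the Gaussian
\[
\phi(s,x_1)=(\pi h)^{-1/4}(1+2is)^{-1/2}\exp\Big(\frac{i\alpha x_1}{2h}-\frac{i\alpha^2s}{4h}-\frac{(x_1-y-\alpha s)^2}{2h(1+2is)}\Big)
\]
solves $(i\partial_s+h\partial_{x_1}^2)\phi=0$ and satisfies
\begin{equation}\label{phi}
\|\phi(s)\|=1,\qquad\|(x_1-y-\alpha s)\phi(s)\|^2=h(1+4s^2)/2 .
\end{equation}
From now on $B_n$ is formed with $u=\phi v$ and $\tilde u=\phi\tilde v$, where $(v,\tilde v)$ is a pair of length $L$. Only times $|s|\le L$ contribute, so
\begin{equation}\label{Bn}
|B_n(V)|\le C(2Lh\|V\|_{L^\infty})^n/n!.
\end{equation}
Put $a_0=1$ in case (A) and $a_0=(|I|-1)/4$ in case (B).

\begin{proposition}\label{data}
There is an absolute integer $N$ with the following property. Let $\delta\le h^N$, $L\le h^{-1/8}$, $[t_0-Lh,t_0+Lh]\subset(0,T)$, $y\in\R$ and $|\alpha|\le h^{-1}$. In case (B) assume also $|\alpha|L\le a_0$. Then
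\begin{equation}\label{sum}
\sum_{n\ge1}\big(B_n(V_2)-B_n(V_1)\big)=O(h^4),
\end{equation}
and consequently
\begin{equation}\label{first}
|B_1(W)|\le C(L^2h^2+h^4).
\end{equation}
\end{proposition}

\begin{proof}
In case (B) each $B_n(V_j)$ is periodic in $y$, so we may assume $\operatorname{dist}(y,\R\setminus I)\ge2a_0$. Let $f,g$ be the products of $\phi$ with the data of $v,\tilde v$. Multiply them by $\zeta(x_1-y-\alpha s)$, where $\zeta\in C_0^\infty(-a_0,a_0)$ equals $1$ near $0$. The resulting functions have traces supported in $(0,T)\times\Gamma$, and their $H^3$ norms are bounded by a fixed power of $1/h$. Since $|\phi|^2$ has variance $O(h^{3/4})$, they differ from $f,g$ by $O(h^\infty)$ in $H^3$. Lemmas \ref{direct} and \ref{born} therefore bound the sum by $Ch^{4-N}\delta+O(h^\infty)$ for a fixed $N$. Finally \eqref{first} follows from \eqref{Bn}.
\end{proof}

\subsection{Varying the slope}
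For a function $F(s,y)$ put
\[
\cX F(y,\alpha)=\int F(s,y+\alpha s)\,ds .
\]
Fix $\beta\in C_0^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$, and let $\beta_\eta=\eta^{-1}\beta(\cdot/\eta)$. To a small resolution $\eta>0$ we attach
\[
\big(h(\eta),\mathcal A(\eta)\big)=
\begin{cases}(\eta^{40},\ \eta^{-3})&\text{in case (A)},\\
(\exp(-\eta^{-9}),\ \eta^{5})&\text{in case (B)}.\end{cases}
\]

\begin{lemma}\label{tomo}
Let $F$ be bounded, measurable, continuous in $y$, and $1$-periodic in $y$ in case (B). Assume that $F=0$ for $|s|>\eta^{-5}$, that $\int\sup_y|F|\,ds\le\eta^{-20}$, and that for some constant $c_*$
\begin{equation}\label{hyp}
|\cX F(y,\alpha)-c_*|\le h(\eta)^{1/5}(1+|y|+|\alpha|),\qquad y\in\R,\ |\alpha|\le\mathcal A(\eta).
\end{equation}
Let $|s_1|\le\eta^{-1}$, and suppose that $G(y)=\int\beta_\eta(s-s_1)F(s,y)\,ds$ obeys $\|G\|_{W^{1,\infty}}\le M_0$. Then
\[
|G(y)-G(0)|\le C(M_0)\,\eta\,(1+|y|).
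\]
\end{lemma}

\begin{proof}
Fix an even $\varphi\in C_0^\infty(\R)$ equal to $1$ near $0$. For $\nu>0$, the Fourier multiplier $\varphi(D/\nu)$ satisfies
\begin{equation}\label{LP}
\|G-\varphi(D/\nu)G\|_{L^\infty}\le C/\nu,\qquad\|\partial_y\varphi(D/\nu)G\|_{L^\infty}\le C\nu .
\end{equation}

\emph{Case (A).} Translate in $s$ so that $s_1=0$. Then $|\cX F-c_*|\le C\eta^4(1+|y|)$ for $|\alpha|\le\eta^{-3}$. Define
\[
\widehat\psi(k)=\varphi(k)-\varphi(2k),\qquad\widehat{\psi^p}(k)=\frac{|k|}{2\pi}\,\widehat\beta(-kp)\,\widehat\psi(k),\quad p\in\R.
\]
As $\widehat\psi$ vanishes near $0$, each $\psi^p$ has integral zero, and its Schwartz seminorms decay rapidly in $p$. Fourier inversion gives $\beta(s)\psi(x)=\int\psi^p(x-ps)\,dp$. Writing $\psi_\nu=\nu\psi(\nu\,\cdot)$, and likewise for $\psi^p$, we get by scaling
\[
\psi_\nu*G(y)=\eta^{-1}\iint\psi_\nu^p(x-y)\,\cX F\Big(x,\frac p{\nu\eta}\Big)\,dx\,dp .
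\]
Let $\eta\le\nu\le\eta^{-1}$. For $|p|\le\eta^{-1}$ the slope is at most $\eta^{-3}$. Subtracting $c_*$, we bound this part by $C\eta^3(1+|y|+\nu^{-1})$. The other part is $O(\eta^\infty)$ because $|\cX F|\le\eta^{-20}$. Thus $|\psi_\nu*G(y)|\le C\eta^2(1+|y|)$. Sum over the $O(|\ln\eta|)$ dyadic values of $\nu$, and use \eqref{LP} at both ends of the range.

\emph{Case (B).} Let $F_k(s)$ be the Fourier coefficients of $F(s,\cdot)$, and put $g_k(\tau)=\int F_k(s)e^{i\tau s}ds$. The $k$-th coefficient of $\cX F(\cdot,\alpha)$ is $g_k(2\pi k\alpha)$. So for $k\ne0$ we have $|g_k|\le Ch(\eta)^{1/5}$ on $[-\eta^5,\eta^5]$.

The Taylor polynomial of $g_k$ of degree $n-1$ differs from $g_k$ by at most $\eta^{-20}(e\eta^{-5}|\tau|/n)^n$. Put $R=\eta^{-7}$. By Chebyshev's inequality for polynomials, its supremum on $|\tau|\le\eta^{-2}$ is at most $(2R)^n$ times its supremum on $|\tau|\le\eta^5$. With $n=\lceil4eR\rceil$ we obtain
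\[
|g_k(\tau)|\le C(2R)^nh(\eta)^{1/5}+2^{1-n}\eta^{-20}=O(\eta^\infty),\qquad|\tau|\le\eta^{-2}.
\]
Hence the coefficients $G_k=\frac1{2\pi}\int\widehat\beta(\eta\tau)e^{-i\tau s_1}g_k(\tau)\,d\tau$ are $O(\eta^\infty)$, uniformly in $k\ne0$. So $\varphi(\eta D)G$ is constant up to $O(\eta^\infty)$, and \eqref{LP} ends the proof.
\end{proof}

\section{Geometric optics solutions}\label{sec-go}

\subsection{Recurrent waves in a convex cross-section}

\begin{proposition}\label{kac}
Let $\omega$ be convex, $\eta$ small, $h\le\eta^{40}$ and $B(x_0,4\eta)\subset\omega$. There are a pair $(v,\tilde v)$ of length $L\le C\eta^{-4}$ and a number $\kappa$ with $|\kappa|\ge1/2$ such that
\begin{equation}\label{overlap}
\langle v(s),\tilde v(s)\rangle=\kappa,\qquad\big\||x'-x_0|\,v(s)\big\|\le C\eta,\qquad0\le s\le\eta .
\end{equation}
The constants depend only on $\omega$ and $\gamma$.
\end{proposition}

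\begin{proof}
\emph{Step 1: a tube through $\gamma$.} Fix $p\in\gamma$ and $r_0>0$ with $B(p,2r_0)\cap\partial\omega\subset\gamma$. Put
\[
d=\operatorname{diam}\omega,\qquad s_*=2d+2,\qquad c_0=\min(1,r_0/d),\qquad\be=\frac{x_0-p}{|x_0-p|}.
\]
By convexity, the homothety with centre $p$ and ratio $\lambda$ maps $B(x_0,4\eta)$ into $\omega$ if $0<\lambda\le1$, and outside $\overline\omega$ if $\lambda<0$. So for $-s_*\le s\le2\eta$ the closed ball $\mathcal B_s$ with centre $x_0+s\be$ and radius $c_0\eta$ meets $\partial\omega$ only in $\gamma$. It lies in $\omega$ for $s\ge0$, and outside $\overline\omega$ for $s\le-2d$.

\emph{Step 2: a large space of reachable states.} Let $\varrho=c_0\eta/(9+2s_*)$. Choose a real $\chi\in C_0^\infty((-2\pi,2\pi)^2)$ with $\sum_{n\in\Z^2}\chi(\cdot+2\pi n)^2=(2\pi)^{-2}$, and let $\chi_\varrho=\varrho^{-1}\chi(\cdot/\varrho)$. The functions
\[
e_k=\chi_\varrho(x'-x_0)e^{i\xi_k\cdot x'},\qquad\xi_k=\frac{\be}{2h}+\frac k\varrho,\qquad k\in\Z^2,\ |k|\le\varrho^2/h,
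\]
are orthonormal. Their span $\cS$ has dimension comparable to $\varrho^4h^{-2}$. Put
\[
w_k=e^{i(\xi_k\cdot x'-hs|\xi_k|^2)}\sum_{j=0}^4\frac{(ihs)^j}{j!}(\Delta^j\chi_\varrho)(x'-x_0-2hs\xi_k).
\]
For $-s_*\le s\le2\eta$, the function $w_k(s)$ is supported in $\mathcal B_s$, and $\|\cL w_k\|_{L^2(\R^2)}\le Ch^5\varrho^{-10}$.

Let $a=\sum a_ke_k$ with $\|a\|\le1$, and let $w=\sum a_kw_k$. Since $\sum|a_k|\le C\varrho^2/h$, we have $\|\cL w\|_{L^2(\R^2)}\le Ch^3$, and so $\|w(s)\|_{L^2(\R^2)}\le1+Ch^3$. Multiply $w$ by a cutoff in $s$ which equals $1$ on $[-2d,\eta]$ and is supported in $(-s_*,2\eta)$. Let $\cC a$ be the wave with this datum which vanishes in the past. The datum has norm $O(h^{-7})$, and its trace vanishes unless $-2d<s<0$. Duhamel's formula gives $\cC a=w+O(h^3)$ in $L^2(\omega)$ for $-2d\le s\le\eta$. Therefore
\begin{equation}\label{reach}
\cC a=0\ \text{ for }s\le-2d,\qquad\|\cC a\|\le2,\qquad\cC a(s)=U(s)a+O(h^3)\ \text{ for }s\ge0 .
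\end{equation}

\emph{Step 3: recurrence.} Let $P$ be the orthogonal projection onto $\cS$, let $U=U(s_*)$, and put $A_j=((1-P)U)^jP$. The operators $E_n=\sum_{j=0}^nA_jA_j^*$ satisfy
\[
E_0=P,\qquad E_{n+1}=P+(1-P)UE_nU^*(1-P).
\]
By induction $E_n\le1$. Let $\Pi$ be the projection onto the Dirichlet eigenfunctions of $\omega$ with eigenvalue at most $h^{-2}$. By Weyl's bound,
\[
\sum_{j\ge0}\sum_k\|\Pi A_je_k\|^2=\lim_n\operatorname{tr}(\Pi E_n)\le\operatorname{rank}\Pi\le Ch^{-2}\le C\eta^{-4}\dim\cS .
\]
So there are $k$ and $1\le j\le C\eta^{-4}$ with $\|\Pi A_je_k\|\le1/4$.

Put $a^l=PUA_{l-1}e_k\in\cS$. Then $\|a^l\|\le1$ and
\begin{equation}\label{renew}
A_me_k=U^me_k-\sum_{l=1}^mU^{m-l}a^l .
\end{equation}
Every basis function obeys $|\xi_n|\le3/(4h)$ and $\|(\Delta+|\xi_n|^2)^2e_n\|\le C(h\varrho)^{-2}$. Hence $\|(1-\Pi)e_n\|\le Ch^2\varrho^{-2}$ and $\|(1-\Pi)P\|\le Ch$. As $\Pi$ commutes with $U$, \eqref{renew} yields $\|A_je_k\|\le1/4+Cjh$.

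\emph{Step 4: the pair.} Let
\[
v=\cC e_k,\qquad v^\sharp(s)=v(s)-\sum_{l=1}^j\cC a^l(s-ls_*).
\]
By \eqref{reach} and \eqref{renew}, $v^\sharp(ms_*)=A_me_k+O(jh^3)$ for $0\le m\le j$. Between two such times only one new term appears, so $\|v^\sharp(s)\|\le4$ for all $s$. Let $z$ be the Dirichlet wave equal to $v^\sharp$ for $s\ge js_*$. Then $\|z\|\le1/3$.

Put $\tilde v=v^\sharp-z$. Then $(v,\tilde v)$ is a pair of length $(j+1)s_*$. For $0\le s\le\eta$ we have $\tilde v=v-z$, and both $v$ and $z$ evolve by $U(s)$. So $\langle v,\tilde v\rangle=\|v\|^2-\langle v,z\rangle$ is a constant of modulus at least $1/2$. On the same interval $v=w_k+O(h^3)$, which gives the second part of \eqref{overlap}.
\end{proof}

\subsection{Beams along loops}
In this subsection $\partial\omega$ is $C^\infty$. By transversality, a small change in the initial point and direction of a loop produces a nearby loop. A \emph{compact family} of loops is a finite union of small closed neighborhoods of this kind.

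\begin{lemma}\label{billiard}
The set $\omega_\gamma$ is open in $\overline\omega$, and each of its compact subsets is covered by a compact family of loops. Its closure contains all lit points. If $\omega$ is a disc or a concentric annulus, then $\omega_\gamma=\overline\omega$.
\end{lemma}

\begin{proof}
Let $x'$ lie on a segment of a loop. Through any nearby point of $\overline\omega$ draw the parallel segment, and continue it by reflection in both directions. This gives a nearby loop, and proves the first sentence.

The billiard map is defined almost everywhere on the inward unit vectors over $\partial\omega$, and it preserves a finite measure with positive density \cite[Chap.~6]{CFS}. By Poincar\'e's recurrence theorem, almost every ray issued from $\gamma$ returns to $\gamma$ after finitely many transversal reflections, and does so infinitely often. So each billiard path from $\gamma$ is a limit of initial parts of loops.

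In a disc or an annulus, every point other than the centre lies on a ray which hits each boundary circle and turns by an irrational multiple of $\pi$ between two hits of the same circle. Such a ray meets $\gamma$ in both directions. The centre of the disc lies on a diameter issued from $\gamma$, which returns after one reflection.
\end{proof}

Let $x(s)$, $0\le s\le S$, be a loop run at unit speed, continued slightly beyond both ends by reflection. Its reflection times include $0$ and $S$. Put
\[
\ell=h^{1/2}|\ln h|,\qquad J=[-\ell,S+\ell],\qquad J_0=[\ell,S-\ell].
\]

\begin{proposition}\label{beam}
For small $h$ there are a pair $(v,\tilde v)$ of length $S+1$ and Dirichlet waves $z,\tilde z$, with $\|z\|=1$ and $\|z-\tilde z\|=O(h^\infty)$, having the following properties.
\begin{enumerate}
\item[(i)] The datum of $v$ is supported in $|s|\le\ell$, and $v=z$ for $s\ge\ell$. The datum of $\tilde v$ is supported in $|s-S|\le\ell$, and $\tilde v=\tilde z$ for $s\le S-\ell$.
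\item[(ii)] $\int_J\big(\|v-\mathbf 1_{s>0}z\|+\|\tilde v-\mathbf 1_{s<S}z\|\big)ds\le Ch^{1/2}$.
\item[(iii)] $\||x'-x(s)|^mw(s)\|\le C_mh^{m/2}$ for $s\in J$, $m\ge0$ and $w\in\{v,\tilde v,z,\tilde z\}$.
\item[(iv)] For $s\in J$ at distance at least $h^{1/4}$ from the reflection times, $z=\bz+O(h^\infty)$ in $L^2(\omega)$. Here $\bz$ is smooth, $\bz(s)$ is compactly supported in $\omega$, and $\cL\bz=O(h^\infty)$ in $H^1(\omega)$.
\end{enumerate}
The constants are uniform on compact families of loops.
\end{proposition}

\begin{proof}
We use the classical Gaussian beams with transversal reflections \cite{Ra}. They apply here because $\cL v=0$ is equivalent to the wave equation $(\partial_s\partial_\zeta+\Delta_{x'})(e^{i\zeta/h}v)=0$. We recall the construction.

Let $x^0(s),\dots,x^{n+1}(s)$ be the uniform motions making up the continued loop, with $x^0$ arriving at $x(0)$ and $x^{n+1}$ leaving $x(S)$. Extend each slightly past its reflection points. On the extension, its distance to $\omega$ is comparable to the time separating it from the reflection. Put
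\[
v_j=h^{-1/2}e^{i\Phi_j/h}a_j,\qquad a_j\sim\sum_kh^ka_{j,k},
\]
with $a_j$ supported near $x^j(s)$ and $a_{j,0}\ne0$ on it. The equations
\[
\partial_s\Phi_j+\nabla\Phi_j\cdot\nabla\Phi_j=0,\qquad(\partial_s+2\nabla\Phi_j\cdot\nabla+\Delta\Phi_j)a_{j,k}=i\Delta a_{j,k-1}
\]
are solved to infinite order along $x^j(s)$, with $2\nabla\Phi_j=\dot x^j$ there and $\im\Phi_j\ge c|x'-x^j(s)|^2$. At each reflection point we require $\Phi_{j+1}=\Phi_j$ and $a_{j+1}=-a_j$ to infinite order on $\R\times\partial\omega$. By transversality this determines the next beam and preserves the positivity of $\im\Phi$. Cut $v_j$ off in $s$ on the extensions, where it is exponentially small in $\overline\omega$. Then $\cL v_j$ in $\omega$, and $\sum_jv_j$ on $\partial\omega$, are $O(h^\infty)$ with all derivatives, for $s$ near $[0,S]$.

As the datum of $v$ take $v_1$, cut off to $|s|\le\ell$ and to a fixed small neighborhood of $x(0)$. As the datum of $\tilde v$ take $v_n$, cut off in the same way near $(S,x(S))$. The discarded boundary values are $O(h^\infty)$, since $e^{-c\ell^2/h}=O(h^\infty)$. Define $z,\tilde z$ by (i). Lifting the boundary errors and using Duhamel's formula, we find on $J$, up to $O(h^\infty)$ in $L^2(\omega)$,
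\[
v=\sum_{j=1}^{n+1}v_j,\qquad\tilde v=\sum_{j=0}^nv_j,\qquad z=\tilde z=\sum_{j=0}^{n+1}v_j .
\]
The norm of $z$ has a positive limit as $h\to0$, and we divide all the waves by it.

We have $\|v_1(s)\|\le Ce^{-cs^2/h}$ for $s\le0$ and $\|v_0(s)\|\le Ce^{-cs^2/h}$ for $s\ge0$, and similarly at $S$. This gives (ii). On the support of $v_j$ in $\overline\omega$ we have $|x'-x(s)|\le C|x'-x^j(s)|$, which gives (iii). For (iv), cut the relevant $v_j$ off to $|x'-x(s)|\le h^{1/3}$. All choices can be made smoothly with respect to the loop.
\end{proof}

\section{Stability estimates}\label{sec-st}

Throughout this section $q(t,x')=W(t,0,x')$.

\subsection{Proof of Theorem \ref{thm2}}
Let $\eta$ be small, let $h=h(\eta)$, and assume $\delta\le h^N$. Take $t_0\in[\eta,T-\eta]$, a ball $B(x_0,4\eta)\subset\omega$, and the pair of Proposition \ref{kac}. Since $L\le C\eta^{-4}$, Proposition \ref{data} applies for $|\alpha|\le\mathcal A(\eta)$. Put
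\[
F(s,y)=\langle W(t,y,\cdot)v(s),\tilde v(s)\rangle .
\]
Then $B_1(W)=h\iint|\phi(s,x_1)|^2F(s,x_1)\,dx_1ds$, and $F$ is bounded and Lipschitz in $y$. By \eqref{phi} and \eqref{first},
\[
|\cX F(y,\alpha)|\le CL^2h^{1/2}\le h^{1/5}.
\]
Apply Lemma \ref{tomo} with $s_1=0$. By \eqref{overlap}, $G(y)=\kappa W(t_0,y,x_0)+O(\eta)$. Hence
\begin{equation}\label{osc}
|W(t_0,y,x_0)-q(t_0,x_0)|\le C\eta(1+|y|).
\end{equation}
Every point of $[0,T]\times\overline\omega$ is within $C\eta$ of such a point $(t_0,x_0)$. So \eqref{osc} holds everywhere.

If $\delta>0$ is small, choose $\eta$ by $h(\eta)^N=\delta$. This gives $\eta=\delta^{1/(40N)}$ in case (A), and $\eta=(N/|\ln\delta|)^{1/9}$ in case (B). If $\delta=0$, let $\eta\to0$. For the remaining $\delta$ the estimates are trivial. We conclude by translation invariance in case (A) and by periodicity in case (B). \qed

\subsection{Auxiliary results}
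From now on $\partial\omega$ is smooth and $\|V_j\|_{W^{2,\infty}(Q)}\le M$. Unless stated otherwise, $B_n$ is formed with the pair of Proposition \ref{beam}, for a loop in a fixed compact family. Set
\[
\Theta_V=\Theta_V(y,\alpha)=\int_0^SV(t,y+\alpha s,x(s))\,ds .
\]

\begin{lemma}\label{eik}
Under the assumptions of Proposition \ref{data},
\[
\Theta_W=O(\ell),\qquad B_3(V_2)-B_3(V_1)=O(h^3\ell).
\]
\end{lemma}

\begin{proof}
The term $B_n(V_j)$ is $(-i)^{n-1}h^n$ times an integral over ordered times $s_1<\dots<s_n$ in $J$, with bounded integrand. Restricting these times to $J_0$ changes the integral by $O(\ell)$. On $J_0$ the function $u=\phi z$ evolves by the Dirichlet group, and $\tilde u=u+O(h^\infty)$. By \eqref{phi} and Proposition \ref{beam}(iii),
\[
V_ju=V_j(t,y+\alpha s,x(s))\,u+O(h^{1/2})\quad\text{in }L^2(\Omega).
\]
Using this $n$ times gives $B_n(V_j)=(-i)^{n-1}h^n\Theta_{V_j}^n/n!+O(h^n\ell)$ for $n\le3$. The case $n=1$ and \eqref{first} give $\Theta_{V_2}-\Theta_{V_1}=O(\ell)$. The case $n=3$ then gives the second claim.
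\end{proof}

\begin{lemma}\label{local}
Let $K\subset\omega_\gamma$ be compact. If $\eta$ is small and $\delta\le h(\eta)^N$, then $|W-q|\le C\eta(1+|x_1|)$ on $[0,T]\times\R\times K$.
\end{lemma}

\begin{proof}
Cover $K$ by a compact family of loops. Take $h=h(\eta)$, $t_0\in[\eta,T-\eta]$ and $F(s,y)=\mathbf 1_{[0,S]}(s)W(t,y,x(s))$. Then $\cX F=\Theta_W=O(\ell)$ for $|\alpha|\le\mathcal A(\eta)$. Apply Lemma \ref{tomo} with $0\le s_1\le S-\eta$. Since $G(y)=W(t_0,y,x(s_1))+O(\eta)$ and $W$ is Lipschitz, the result follows.
\end{proof}

It remains to estimate $q$. In the rest of this subsection we keep the assumptions of Proposition \ref{data}, and suppose in addition that
\begin{equation}\label{H}
|W-q|\le Ch^4(1+|x_1|)\quad\text{for $x'$ in a fixed neighborhood of the loops in }\overline\omega .
\end{equation}
By Lemmas \ref{billiard} and \ref{local}, this holds in case (A) if $\delta\le h^{160N}$, and in both cases if $\delta=0$. Together with \eqref{phi} and Proposition \ref{beam}(iii), it implies
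\begin{equation}\label{Wq}
\|(W-q)\phi w\|\le Ch^4(1+|y|+|\alpha|),\qquad s\in J,\quad w\in\{v,\tilde v,z,\tilde z\}.
\end{equation}
Lemma \ref{eik} with $y=\alpha=0$ gives
\begin{equation}\label{mean}
\int_0^Sq(t,x(s))\,ds=O(\ell).
\end{equation}

The first variations of the two waves under the potential $q$ are
\[
r(s)=-ih\int_{-\ell}^sU(s-s')(qv)(s')\,ds',\qquad\tilde r(s)=ih\int_s^{S+\ell}U(s-s')(q\tilde v)(s')\,ds' .
\]
Put $\rho=r+\tilde r$ and $X=x'-x(s)$, and define the rescaled displacement
\[
\mu(s)=h^{-2}\re\langle\rho(s),Xz(s)\rangle\in\R^2 .
\]

\begin{lemma}\label{disp}
On $J\setminus J_0$ we have $\|r\|+\|\tilde r\|\le Ch\ell$. On $J_0$ we have $|\mu|\le C$ and, for every real $a\in W^{2,\infty}(\omega)$,
\begin{equation}\label{taylor}
h^{-2}\re\langle a\rho,z\rangle=\nabla a(x(s))\cdot\mu(s)+O\big(h^{1/2}\|a\|_{W^{2,\infty}}\big).
\end{equation}
\end{lemma}

\begin{proof}
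Write $q_*(s)=q(t,x(s))$. Proposition \ref{beam}(ii) and (iii) give, for $s\in J$,
\[
r=-ih\Big(\int_0^{\max(s,0)}q_*\Big)z+O(h^{3/2}),\qquad\tilde r=ih\Big(\int_{\min(s,S)}^Sq_*\Big)z+O(h^{3/2}).
\]
With \eqref{mean}, this proves the first claim. It also shows that $\rho$ is an imaginary multiple of $z$ up to $O(h^{3/2})$. Therefore, for every bounded real function $b(x')$,
\begin{equation}\label{realpart}
|\re\langle\rho,bz\rangle|\le Ch^{3/2}\|bz\| .
\end{equation}
Taking for $b$ the components of $X$ gives $|\mu|\le C$.

Expand $a=a(x(s))+\nabla a(x(s))\cdot X+O(|X|^2)$. By \eqref{realpart}, the remainder contributes $O(h^{1/2})$ to \eqref{taylor}. So it suffices to show that $\re\langle\rho,z\rangle=O(h^2\ell^2)$ on $J_0$.

For $s\in J_0$, since $\langle qv,v\rangle$ is real and $z-v$ vanishes after time $\ell$,
\[
\re\langle r(s),z(s)\rangle=h\im\int_{-\ell}^s\langle qv,z\rangle\,ds'=h\im\int_{-\ell}^{\ell}\langle qv,z-v\rangle\,ds' .
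\]
Now $(v,z-v)$ is a pair of length $\ell$, and the right side is $\im B_1(q)$ for this pair. By \eqref{first} and \eqref{Wq} with $y=\alpha=0$, it is $O(h^2\ell^2)$. The same argument, for the pair $(\tilde z-\tilde v,\tilde v)$ centred at $s=S$, gives $\re\langle\tilde r,\tilde z\rangle=O(h^2\ell^2)$. As $\tilde z=z+O(h^\infty)$, the proof is complete.
\end{proof}

The displacement obeys Newton's law.

\begin{lemma}\label{newton}
Let $b\in C_0^\infty(0,S)$ be real and supported in an interval at distance at least $h^{1/4}$ from the reflection times. Then
\[
\int b''\mu\,ds=-2\int b(s)\nabla_{x'}q(t,x(s))\,ds+O\big(h^{1/2}\|b\|_{W^{2,1}}\big).
\]
\end{lemma}

\begin{proof}
On this interval $\dot x$ is a constant vector $\be$. Put $Y=-2ih\nabla_{x'}-\be$. Then $[\cL,X]=iY$ and $[\cL,Y]=0$. So the vector-valued test function $\Psi=b'X\bz-bY\bz$ satisfies
\[
\cL\Psi=ib''X\bz+b'X\cL\bz-bY\cL\bz .
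\]
Also $\cL\rho=hq(v+\tilde v)=2hq\bz+O(h^\infty)$. We use $\int\langle\rho,\cL\Psi\rangle ds=\int\langle\cL\rho,\Psi\rangle ds$. Up to $O(h^\infty)\|b\|_{W^{2,1}}$, it reads
\[
\int b''\langle\rho,Xz\rangle\,ds=2ih\int\big(b'\langle q\bz,X\bz\rangle-b\langle q\bz,Y\bz\rangle\big)ds .
\]
Here $\langle q\bz,X\bz\rangle$ is real, whereas
\[
\im\langle q\bz,Y\bz\rangle=h\int_\omega q\nabla|\bz|^2=-h\int_\omega|\bz|^2\nabla q=-h\nabla_{x'}q(t,x(s))+O(h^{3/2}).
\]
Take real parts and divide by $h^2$.
\end{proof}

The last auxiliary result shows that the DN map measures $\mu$.

\begin{lemma}\label{second}
There are a real constant $c_*$ and a function $F(s,y)$, supported in $s\in J$ and periodic in $y$ in case (B), such that
\[
F(s,y)=\nabla_{x'}V_1(t,y,x(s))\cdot\mu(s)\ \text{ for }s\in J_0,\qquad\int\|F(s,\cdot)\|_{W^{1,\infty}}ds\le C|\ln h|^2,
\]
and, for all $y,\alpha$ allowed in Proposition \ref{data},
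\[
|\cX F(y,\alpha)-c_*|\le Ch^{1/2}|\ln h|^2(1+|y|+|\alpha|).
\]
\end{lemma}

\begin{proof}
In \eqref{sum}, the terms with $n\ge3$ add up to $O(h^3\ell)$, by Lemma \ref{eik} and \eqref{Bn}. In $B_1$ and $B_2$, each potential stands next to $u$ or $\tilde u$. So by \eqref{Wq} we may replace $V_2$ by $V_1+q$ in these two terms. Thus
\[
B_1(q)+B_2(V_1+q)-B_2(V_1)=O\big(h^3\ell(1+|y|+|\alpha|)\big).
\]
Since $q$ is independent of $x_1$, we have $\cR(qu)=\phi r$ and $\cR^*(q\tilde u)=\phi\tilde r$, the adjoint being taken in $L^2(Q)$. In particular $B_1(q)$ and $B_2(q)$ do not depend on $(y,\alpha)$. Let $c_*=-h^{-3}\re(B_1(q)+B_2(q))$. The two mixed terms in $B_2(V_1+q)$ then give
\begin{equation}\label{mixed}
\iint|\phi(s,x_1)|^2F_0(s,x_1)\,dx_1ds=c_*+O\big(\ell(1+|y|+|\alpha|)\big),
\end{equation}
where
\[
F_0(s,x_1)=h^{-2}\re\big(\langle V_1(t,x_1,\cdot)r,\tilde v\rangle+\langle V_1(t,x_1,\cdot)v,\tilde r\rangle\big).
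\]

The function $F_0$ vanishes for $s\notin J$. Define $F$ by the stated formula on $J_0$, and put $F=F_0$ elsewhere. On $J_0$ we have $F_0=h^{-2}\re\langle V_1\rho,z\rangle+O(h^\infty)$. Lemma \ref{disp} gives $F-F_0=O(h^{1/2})$ and $\|F(s,\cdot)\|_{W^{1,\infty}}\le C$ there. On $J\setminus J_0$, which has measure $4\ell$, it gives $\|F(s,\cdot)\|_{W^{1,\infty}}\le C\ell/h$. As $\ell^2/h=|\ln h|^2$, the integral bound follows.

Finally replace $F_0$ by $F$ in \eqref{mixed}. By \eqref{phi}, replacing $x_1$ by $y+\alpha s$ in $F$ costs $O(h^{1/2}|\ln h|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\eta$ be small, and put $\eta'=\eta^4$ and $h=h(\eta')$. Assume that $\delta=0$, or that (A) holds and $\delta\le h^{160N}$. Then \eqref{H} is satisfied. Take $t_0\in[\eta,T-\eta]$, a loop, and $s_0\in[0,S]$ at distance at least $3\eta$ from the reflection times. We claim that if $V_1$ is non-separable at $(t_0,x(s_0))$, then
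\begin{equation}\label{grad}
|\nabla_{x'}q(t_0,x(s_0))|\le C\eta .
\end{equation}

By non-separability there are $y_1,y_2$ for which the vectors
\[
\mathbf d_j(s)=\nabla_{x'}V_1(t_0,y_j,x(s))-\nabla_{x'}V_1(t_0,0,x(s)),\qquad j=1,2,
\]
form a basis of $\R^2$ for $s$ near $s_0$. The function $F$ of Lemma \ref{second} satisfies the assumptions of Lemma \ref{tomo} at resolution $\eta'$, because $|\ln h|^2\le(\eta')^{-18}$. For $s_0\le s_1\le s_0+\eta$ put
\[
\overline\mu(s_1)=\int\beta_{\eta'}(s-s_1)\mu(s)\,ds .
\]
Since $|\mu|\le C$, the corresponding function $G$ is bounded in $W^{1,\infty}$, and
\[
G(y)=\nabla_{x'}V_1(t_0,y,x(s_1))\cdot\overline\mu(s_1)+O(\eta').
\]
Lemma \ref{tomo} yields $\mathbf d_j(s_1)\cdot\overline\mu(s_1)=O(\eta')$ for $j=1,2$. Hence $\overline\mu(s_1)=O(\eta^4)$.

Apply Lemma \ref{newton} with $b=\beta_\eta(\cdot-s_0)*\beta_{\eta'}$. Its left side is
\[
\int\beta_\eta''(s_1-s_0)\,\overline\mu(s_1)\,ds_1=O(\eta^2).
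\]
Its right side is $-2\nabla_{x'}q(t_0,x(s_0))+O(\eta+h^{1/2}\eta^{-2})$. This proves \eqref{grad}. On a compact set of points of non-separability, finitely many choices of $(y_1,y_2)$ suffice. The constant in \eqref{grad}, and the smallness required of $\eta$, are then uniform.

\emph{Proof of (i).} Here $\delta=0$, and $\omega\cap\omega_\gamma$ is open and dense in $\omega$ by Lemma \ref{billiard}. Lemma \ref{local} and continuity give $W=q$. Letting $\eta\to0$ in \eqref{grad} shows that $\nabla_{x'}q$ vanishes on a dense set, hence everywhere. So $q$ depends on $t$ only, and \eqref{mean} with $h\to0$ gives $q=0$.

\emph{Proof of (ii).} Cover $K$ by a compact family of loops. Their union is a compact subset of $\omega_\gamma$, so \eqref{grad} is uniform. Since $\nabla_{x'}q$ is Lipschitz, \eqref{grad} extends to all $s_0\in[0,S]$. Thus $q(t_0,\cdot)$ varies by $O(\eta)$ along each loop. By \eqref{mean}, its average along the loop is $O(\ell)$. Hence $|q|\le C\eta$ on $[\eta,T-\eta]\times K$, and by Lipschitz continuity on $[0,T]\times K$.

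With \eqref{H} we get $|W|\le C\eta(1+|x_1|)$ on $[0,T]\times\R\times K$, whenever $\eta$ is small and $\delta\le\eta^{160^2N}$. This is \eqref{main} with $\sigma=1/(160^2N)$, the case of large $\delta$ being trivial. \qed

\begin{remark}
For periodic potentials, the estimates of case (A) also hold for a single Floquet fibre, in the sense of \cite{CKS}. That is, $\Lambda_V$ may be replaced by the lateral DN map on $(0,1)\times\gamma$ of the $\theta$-quasi-periodic problem in $(0,1)\times\omega$, with the $H^3$ norm taken over one period. Indeed, replace $\phi$ by $\phi_\theta=\sum_ne^{-in\theta}\phi(s,\cdot+n)$, normalized in $L^2(0,1)$. It solves the free equation and obeys the same polynomial bounds. Moreover $\int_0^1|\phi_\theta|^2g=\int_\R|\phi|^2g+O(h^\infty)\|g\|_{L^\infty}$ for periodic $g$. So Proposition \ref{data} holds for all $|\alpha|\le h^{-1}$, and the rest of the proof is unchanged.
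\end{remark}

\end{document}
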